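\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ff}{\mathcal{F}_{n,K_k\text{-fac}}}
\DeclareMathOperator{\df}{def}

\begin{document}

\title[Clique-Factor Game on Boards of Every Size]{The Waiter-Client Clique-Factor Game on Boards of Every Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $K_k$-factor game with bias $b$, Waiter repeatedly offers $b+1$ free edges of $K_n$, Client keeps one of them, and Waiter tries to force a $K_k$-factor in Client's graph as quickly as possible. For $b=1$ and $n$ large in terms of $k$, Dvo\v{r}\'ak showed that this takes between $2^{k/3-o(k)}n$ and $2^kn/k+C(k)$ rounds.

We solve the game asymptotically, as $k\to\infty$, for every fixed bias and for boards of all sizes. Let $L=k(b+1)^{k/2}$. The winner changes from Client to Waiter at $n=(1+o(1))L$, and whenever Waiter wins, the optimal number of rounds is
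$$(1+o(1))\,\frac{L}{b+1}\Big(\frac L2+\frac{n-L}{e}\Big),$$
where the $o(1)$ term is uniform in $n$.
\end{abstract}

\maketitle

\section{Introduction}

Waiter-Client games are positional games introduced by Beck \cite{beck}, who called them Picker-Chooser games; see \cite{beckbook} for background. The game with \emph{bias} $b$ is played on a finite board with a family $\mathcal F$ of winning sets. In every round Waiter offers $b+1$ free elements, Client keeps one, and the others go to Waiter. Once fewer than $b+1$ elements are free, they go to Waiter as well. Waiter wins if Client comes to own a winning set. When she can force this, $\tau_{WC}(\mathcal F,b)$ denotes the least number of rounds within which she can do so.

We consider the board $E(K_n)$, with $n$ divisible by $k$, and the family $\Ff$ of all $K_k$-factors. Clemens et al.\ \cite{clemens} and Dvo\v{r}\'ak \cite{triangle} showed that for $k=3$ and $b=1$ the game lasts $\frac76n+o(n)$ rounds. Clemens et al.\ asked about larger cliques, and Dvo\v{r}\'ak obtained the following bounds.

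\begin{thm}[\cite{dvorak}]\label{old}
There are functions $n_0(k)$ and $C(k)$ such that, for all multiples $n\geq n_0(k)$ of $k$,
$$2^{k/3-o(k)}n\leq\tau_{WC}(\Ff,1)\leq 2^k\frac nk+C(k).$$
\end{thm}

In that proof, $n_0(k)$ and $C(k)$ are doubly exponential in $k$. We find the asymptotics of both the least board on which Waiter wins and the length of the game on every board where she wins. Throughout, $b\geq1$ is fixed and
$$q=b+1,\qquad L=kq^{k/2},\qquad N=L/e.$$

\begin{thm}\label{main}
Let $k$ be sufficiently large and let $n$ be a positive multiple of $k$.
\begin{enumerate}
\item[(i)] Client wins if $n\leq(1-2/k)L$, and Waiter wins if $n\geq(1+k^{-1/2})L$.
\item[(ii)] Whenever Waiter wins,
$$\tau_{WC}(\Ff,b)=(1+o(1))\,\frac Lq\Big(\frac L2+\frac{n-L}{e}\Big),$$
where $o(1)\to0$ as $k\to\infty$, uniformly in $n$.
\end{enumerate}
\end{thm}

Thus each vertex costs Waiter about $N$ offered edges, except that on the last $L$ vertices she has to pay for a complete graph. For $b=1$, the theorem gives the lower bound $2^{k/2-o(k)}n$ proposed in \cite{dvorak} as a first step. It also refutes the expectation, stated there, that the upper bound of Theorem \ref{old} is roughly correct.

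As in \cite{dvorak}, Client plays at random, and we use edges that can be recognised as belonging to a future clique before he chooses. To get sharp constants, we stop each clique about $k^{1.2}$ edges before its completion and count the unfinished cliques by a version of the deletion method of R\"odl and Ruci\'nski \cite{RR}. Stopping unfinished cliques is also central to the work of Roy Choudhury and Rao \cite{cost} on finding a single clique by edge queries. To see the extra cost of the last $L$ vertices, we compare several independent continuations of one play. Gamarnik, K\i z\i lda\u{g} and Warnke \cite{GKW} used this device against online algorithms for independent sets.

Waiter's strategy imitates a random graph. The value $L$ is the first moment threshold for a $K_k$-factor at density $1/q$, familiar from the colouring of dense random graphs \cite{heckel,HP}. Our second moment calculation is related to Heckel's \cite{heckel}, and our vertex exchange argument is inspired by Johansson, Kahn and Vu \cite{JKV}. Offering elements of nearly equal weight is an idea of Beck \cite{beck}. For other results connecting games with random sets, see \cite{BHL,nenadov}.

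In section \ref{simple} we introduce the method and prove two easy bounds. Section \ref{large} gives the lower bound for $n$ much larger than $L$, and section \ref{small} extends it to all $n$. Waiter's strategy is in section \ref{upper}, and section \ref{conc} lists some questions.

Logarithms are natural, $k$ is large, and we omit rounding where it is harmless. Asymptotic notation and the term \emph{whp} (with probability $1-o(1)$) refer to $k\to\infty$, uniformly in $n$ and in Waiter's strategy. Client's edges are \emph{red} and Waiter's are \emph{blue}. A \emph{packing} is a family of disjoint $k$-cliques.

\section{Two simple bounds}\label{simple}

Until the end of section \ref{small}, Waiter follows a fixed deterministic strategy and Client chooses uniformly at random in every round.

A \emph{gambler} watches the game. She starts with capital $1$ and has private coins. After seeing an offer, she may stake her whole capital on one offered edge (if her rule names several, she takes the first). The capital is multiplied by $q$ if this edge becomes red, and is lost otherwise. Her \emph{value} for a given play is her final capital averaged over her coins. All bets are fair, so the value has mean $1$ and
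\begin{equation}\label{markov}
\PP(\text{value}\geq k^2)\leq k^{-2}.
\end{equation}
Staking on the members of a fixed edge set $E$ shows that it becomes entirely red with probability at most $q^{-|E|}$.

\begin{claim}\label{client}
If $n\leq(1-2/k)L$, then Client wins.
\end{claim}

\begin{proof}
The expected number of red factors is at most
$$\frac{(n/k)^n}{(n/k)!}\,q^{-n(k-1)/2}\leq\big(e(n/L)^{k-1}\big)^{n/k}<1,$$
so no strategy of Waiter wins every play.
\end{proof}

The next bound is not needed later. It shows the method in its simplest form and is already within a factor $O(k)$ of the truth.

\begin{claim}
If Waiter always wins within $T$ rounds, then $T\geq uq^{k/2-1}/e$, where $u=n-n/k$.
\end{claim}

\begin{proof}
The gambler picks $u$ of the $T$ rounds at random. She stakes on any offered edge whose ends are already connected by red edges from picked rounds. Suppose she picks exactly the rounds that join two components of the part of the eventual factor built so far. Then she wins on all the other $u(k-2)/2$ edges of the factor and never loses. Hence $q^{u(k-2)/2}\leq\binom Tu\leq(eT/u)^u$.
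\end{proof}

\section{The lower bound on large boards}\label{large}

For the lower bound in Theorem \ref{main}(ii), we may assume that $n\geq L/2$ and that Waiter always wins within $T\leq Ln$ rounds. This section proves the following.

\begin{thm}\label{packing}
Fix $\varepsilon>0$. Whp, for every red packing $F$, at least $k|F|N/q-\varepsilon Nn$ red edges meet the vertex set of $F$.
\end{thm}

Put
$$\Delta=k^6q^{k/2},\quad \sigma=\lfloor k^{1.2}\rfloor,\quad g=\lfloor k^{0.1}\rfloor,\quad \ell_m=\lceil(m-1)k/2\rceil-\sigma .$$
Let $Q$ be the graph of all edges ever offered. A vertex has \emph{high degree} if its degree in $Q$ exceeds $\Delta$, and \emph{low degree} otherwise. There are $O(n/k^5)$ high degree vertices.

A set of $m$ vertices, $k/2<m\leq k$, is a \emph{seed} (or \emph{$m$-seed}) if after some round it spans no blue edge and exactly $\ell_m$ red edges, and these edges connect it. The seed is \emph{born} in the first such round. At birth it spans
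\begin{equation}\label{free}
\tbinom m2-\ell_m=\lfloor\sigma-(m-1)(k-m)/2\rfloor
\end{equation}
free edges. In particular, it spans at most $\sigma$ free edges and $k-m=O(k^{0.2})$.

\begin{claim}\label{seed}
Every red $k$-clique contains a seed which, at birth, is a component of the red graph on that clique. At that moment the clique has at least $\sigma-1$ free edges.
\end{claim}

\begin{proof}
Take the first round after which the red graph on the clique has a component of some size $m>k/2$ with at least $\ell_m$ edges. Suppose this round joined two components, of sizes $i\leq m-i$. By \eqref{free}, $i(m-i)-1\leq\sigma$, and both $i$ and $k-m$ are $O(k^{0.2})$. The larger component then already had at least $\ell_m-1-\binom i2\geq\ell_{m-i}$ edges, a contradiction. So the round added an edge inside the component, which now has exactly $\ell_m$ edges. Adding $m(k-m)$ to \eqref{free} gives the last statement.
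\end{proof}

We call this \emph{the seed of the clique}. Seeds of disjoint cliques are born in different rounds.

Given $m$ and vertex sets $X_1,X_2,\dots$, the \emph{standard rule} is to stake on an offered edge if, for some $r$, both its ends lie in components with fewer than $\ell_m$ edges of the current red graph on $X_r$. Suppose each $X_r$ is a union of disjoint $m$-seeds with no edge of $Q$ between them. Then the rule stakes exactly on the red edges that these seeds have at birth, and it never loses.

We first bound crudely the number of seeds through a given set.

\begin{lemma}\label{codegree}
Whp, for every $m$ there is a set $V_1$ of at most $2n/k^4$ vertices, including all those of high degree, such that every set $B$ with $1\leq|B|\leq k^{0.15}$ lies in at most $q^{\sigma-|B|k/2+O(k\log k)}$ $m$-seeds avoiding $V_1$.
\end{lemma}

\begin{proof}
Let $D_a=k^{20k-3a}q^{\max(\sigma-ak/2,\,2\sigma/3)}$. We find $V_1$ such that every nonempty $B$ lies in at most $D_{|B|}$ $m$-seeds avoiding $V_1$. Consider a play with no such $V_1$.

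We construct $x=\lceil n/(k^6\Delta)\rceil$ sunflowers in turn. At each step delete the high degree vertices, the earlier sunflowers and their neighbours in $Q$; these are at most $2n/k^4$ vertices. By a fixed rule, take a maximal nonempty set $B$ lying in more than $D_{|B|}$ of the remaining $m$-seeds, and let $a=|B|$. Then $a<m$, and any further vertex lies in at most $D_{a+1}\leq D_a/k^3$ of these seeds. So we can successively choose $k$ of them, any two meeting exactly in $B$, each in at least $D_a/2$ ways.

The gambler independently gives each vertex one of the labels $0,\dots,k$, each with probability $\lambda=1/(k^7\Delta)$, or no label. She uses the standard rule, with $X_r$ the set of vertices labelled $0$ or $r$. An outcome of our construction defines a labelling, with $0$ on the sets $B$ and $r$ on the rest of the $r$th seed of each sunflower. Different outcomes give different labellings, since step by step the $r$th seed is recovered as the red component of $X_r$ containing $B$. Also $(1-(k+1)\lambda)^n\geq e^{-2x}$. Her value is therefore at least the sum over outcomes of the product over sunflowers of
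$$e^{-2}\lambda^{a+k(m-a)}q^{k\ell},\qquad\text{where }\ell=\max\big(\ell_m-\tbinom a2,0\big).$$
We have
\begin{align*}
(m-a)k/2-\ell&\leq\min\big((k-a)k/2,\ \sigma-(a-1)(k-a)/2\big)\\
&\leq\max(\sigma-ak/2,\,2\sigma/3)+k.
\end{align*}
Indeed, the second term of the minimum is at most $\sigma-ak/2+k$ for $a\leq\sqrt k$ and is negative for $\sqrt k<a\leq k/2+1$. For larger $a$, use $\min(y,\sigma-y/2)\leq2\sigma/3$.

Summed over the choices at any one step, the factors thus total at least $\big(e^{-2}\frac{D_a}2\lambda^{m-a+1}q^{\ell}\big)^k\geq k^2$. So the value is at least $k^2$. Now apply \eqref{markov} for each $m$.
\end{proof}

For a sharp count we need to specify where a seed is expected to lie. A \emph{forecast} is a probability distribution $\nu$ on the vertices whose nonzero values are at least $1/\Delta$. A \emph{level} is a number $\theta\in[1/k,k^6]$. Let $A$ consist of $a$ vertices of a seed $C$. We say that $(A,\nu)$ \emph{predicts $C$ at level $\theta$} if $\nu$ vanishes on at most $k^{1/3}$ vertices of $C\setminus A$, and its geometric mean over the other vertices of $C\setminus A$ is at least $q^a/(\theta N)$.

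\begin{lemma}\label{deletion}
Fix $a\geq1$. Whp, for every $m$ there is a set $V_2$ of at most $n/k^4$ vertices with the following property. For every $a$-set $A$ avoiding $V_2$, forecast $\nu$ and level $\theta$, there is a graph $D$ with at most $k^6\Delta$ edges such that at most
$$\Theta=\theta^kq^{\sigma-(a-1)k/2+k^{0.7}}$$
$m$-seeds $C$ consist of low degree vertices, are predicted by $(A,\nu)$ at level $\theta$, and have at most $\sqrt k$ edges of $D$ inside $C\setminus A$.
\end{lemma}

\begin{proof}
Call $A$ \emph{bad} if for some $\nu,\theta$ there is no such $D$. Measure distances in the subgraph of $Q$ on the low degree vertices. Take a maximal family of bad sets at pairwise distance more than $2k+1$, and let $x=\lceil n2^{-k^3}\rceil$. If the family has fewer than $x$ members, the balls of radius $2k+1$ around them meet every bad set and contain at most $n2^{-k^3+O(k^2)}$ vertices, so their union serves as $V_2$.

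Otherwise take members $A_1,\dots,A_x$, with witnesses $\nu_i,\theta_i$ and corresponding bounds $\Theta_i$. Restrict $\nu_i$ to the vertices outside $A_i$ within distance $k$ of $A_i$, and round its values down to powers of $e^{-1/k}$. The resulting functions have disjoint supports. Their sum $\nu$ has mass at most $x$ and support of size at most $x\Delta$, and it takes values in a fixed set of size $O(k^2)$.

The gambler guesses $\bigcup A_i$ and $\nu$ by labelling the vertices independently, using each of the $O(k^2)$ nontrivial labels with probability $2^{-k^3}$. She is right with probability at least $2^{-2k^3\Delta x}$. Let $R=k^4\Delta$. Independently for each $r\leq R$, she puts into $X_r$ the set $\bigcup A_i$, and every other vertex $v$ with probability $k\nu(v)/(1+k\nu(v))$. After every round, as long as some red edge leaving $X_r$ has not been examined for this $r$, she examines it and adds its outer end to $X_r$ with probability $\lambda=1/(k\Delta)$. She stakes by the standard rule.

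By badness, for each $i$ we can successively choose predicted $m$-seeds $C_{i,1},\dots,C_{i,R}$ of low degree vertices, each in more than $\Theta_i$ ways, so that at most $\sqrt k$ pairs in $C_{i,r}\setminus A_i$ lie in an earlier one. For each such choice, consider the following event for the gambler's coins, given a correct guess. For all $r$, the set $X_r$ starts as the part of $\bigcup_iC_{i,r}$ lying in $\bigcup A_i$ or in the support of $\nu$, and an examined edge adds its outer end exactly when that end is in $\bigcup_iC_{i,r}$. Then $C_{i,r}\subset X_r$ from its birth onwards, by connectivity. Hence these events are disjoint for different choices, and on them she never loses.

Let $z\leq k^{1/3}$ be the number of vertices of $C_{i,r}$ missing from $X_r$ at the start. The probability of the event is at least the product over $(i,r)$ of
$$e^{-k-1}\Big(\frac{kq^a}{\theta_iN}\Big)^{m-a-z}\lambda^z(1-\lambda)^{k\Delta}\geq\theta_i^{-k}q^{ak-(m-a)k/2-O(k^{2/3})}.$$
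She stakes on all but at most $z^2+z$ of the red edges that $C_{i,r}$ has at birth. Discounting edges that meet $A_i$ or lie in an earlier seed leaves at least $\ell_m-ak-O(k^{2/3})$ distinct wins for each $(i,r)$. So each $(i,r)$ contributes a factor of at least
$$\theta_i^{-k}q^{(a-1)k/2-\sigma-O(k^{2/3})}\geq2/\Theta_i.$$
Summing over the choices, her value is at least $2^{Rx-2k^3\Delta x}\geq k^2$. Again apply \eqref{markov}.
\end{proof}

We now remove the exceptional graphs $D$. Fix $a\geq1$ and $\gamma>0$, and suppose that every ordered $a$-tuple of distinct vertices has a \emph{list} of at most $k^6$ forecasts. A seed $C$ is \emph{$\theta$-cheap} if at least $\gamma k^a$ tuples $A$ in $C$ have a forecast $\nu$ on their list such that $(A,\nu)$ predicts $C$ at level $\theta$.

\begin{lemma}\label{count}
Whp, for every system of lists and every level $\theta$, there is a set $V_0$ of at most $n/k^3$ vertices avoided by at most $n\theta^kq^{\sigma+k^{0.8}}$ $\theta$-cheap seeds.
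\end{lemma}

\begin{proof}
Assume the conclusions of Lemmas \ref{codegree} and \ref{deletion}. We treat each of the $O(k^{0.2})$ possible sizes $m$ separately. A \emph{kernel} is an $a$-tuple that avoids $V_1\cup V_2$ and spans a red clique. There are at most $n\Delta^{a-1}$ kernels. For a kernel $A$, let $D_A$ be the union of the graphs given by Lemma \ref{deletion} for its forecasts. A \emph{hub} of $A$ is a vertex of degree more than $\sqrt\Delta$ in $D_A$, so $A$ has at most $2k^{12}\sqrt\Delta$ hubs. The set $V_3$ of vertices that are hubs of more than $k^{17}\Delta^{a-1/2}$ kernels has size at most $2n/k^5$. Let $V_0$ be the union of $V_1\cup V_2\cup V_3$ over all $m$.

Let $C$ be a $\theta$-cheap $m$-seed avoiding $V_0$. All but $o(k^a)$ tuples in $C$ are kernels, so at least $\gamma k^a/2$ kernels predict it. The number of $C$ such that $C\setminus A$ spans at most $\sqrt k$ edges of $D_A$ for one of these kernels $A$ is at most $n\Delta^{a-1}k^6\Theta\leq n\theta^kq^{\sigma+2k^{0.7}}$. We claim that every other $C$ contains one of the following configurations, in which the listed parts are pairwise vertex-disjoint:
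\begin{enumerate}
\item[(a)] a kernel $A$ and $g$ edges of $D_A$;
\item[(b)] a kernel $A$ and a star of $g$ edges in $D_A$ whose centre is not a hub of $A$;
\item[(c)] a vertex $z\notin V_3$ and $g$ kernels having $z$ as a hub;
\item[(d)] a low degree vertex $z$, $g$ kernels in its red neighbourhood, and a hub of each.
\end{enumerate}
A graph with more than $\sqrt k$ edges contains a matching or a star of $g$ edges. So if (a) and (b) are absent, every predicting kernel $A$ has a hub in $C\setminus A$. Choose $z\in C$ with $O(k^{0.2})$ red non-neighbours in $C$, and a maximal configuration of type (d) at $z$. Suppose it has fewer than $g$ kernels, so that its vertex set $Z$ has size $O(g)$. At least $\gamma k^a/4$ predicting kernels lie in the red neighbourhood of $z$ and avoid $Z$, and each of them has a hub in $Z$. Thus $\Omega(k^a/g)$ of them share a hub, and $\Omega(k/g)\geq g$ of those are disjoint. This gives (c) and proves the claim.

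Up to factors $k^{O(g)}$, the numbers of configurations of the four types are at most $n\Delta^{a-1+g}$, $n\Delta^{a+g/2}$, $n\Delta^{g(a-1/2)}$ and $n\Delta^{g(a+1/2)}$. Each of these is at most $n\Delta^{v-g/2}$, where $v=O(g)$ is the number of vertices in the configuration. By Lemma \ref{codegree}, at most $nq^{\sigma-gk/4+O(k\log k)}\leq n\theta^kq^\sigma$ of our seeds contain one. Summing over $m$ finishes the proof.
\end{proof}

Next we bet on the completion of seeds. Suppose some seeds are \emph{selected} at birth. A \emph{rating rule} either leaves a newborn seed $C$ unrated or gives it a level $\theta_C$ from a prescribed set of $O(\log k)$ levels. It may use the play so far and the selections of earlier rounds. The rule is \emph{admissible} if, for some fixed $a$ and $\gamma$, every play and selection admit a system of lists making each rated seed $C$ $\theta_C$-cheap. The lists may depend on the whole play.

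\begin{lemma}\label{online}
Given an admissible rule, whp every red packing $F$ has a subpacking $F'$ with the following property. If exactly the seeds of the cliques of $F'$ are selected, then they are all rated, only $o(n/k)$ cliques of $F\setminus F'$ have rated seeds, and the selected seeds satisfy $\sum_C\log\theta_C\geq-o(n/k)$.
\end{lemma}

\begin{proof}
Let $M_\theta=\lceil k^3\theta^kq^{\sigma+k^{0.8}}\rceil$. The gambler goes through the newborn seeds in a fixed order. She \emph{accepts} a seed of level $\theta$ if each of its vertices lies in fewer than $M_\theta$ previously accepted seeds of that level, and she then selects it with probability $1/M_\theta$. She also marks each new red edge with probability $1/\Delta$. She stakes on an offered edge if, for some selected seed $C$, one end is in $C$ and the other is in $C$ or is joined to $C$ by a marked edge.

Given $F$, consider the run in which she selects exactly the accepted seeds of cliques of $F$, and let $F'$ consist of these cliques. By Lemma \ref{count}, at most $2nM_\theta/k^3$ seeds of level $\theta$ are accepted, so at most $2n/k^2$ vertices reach the cap $M_\theta$. Hence only $O(nk^{-2}\log k)$ cliques of $F\setminus F'$ have rated seeds.

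Suppose also that she marks exactly the following edges: for each clique of $F'$ and each of its vertices outside its seed, the first edge joining that vertex to the seed. Then she never loses. By \eqref{free}, she wins at least $\sigma+(k-m)(m-1)/2-1$ times in a clique whose seed has size $m$. All her decisions not to select or not to mark have joint probability at least $\exp(-O(nk^{-1}\log k)-2T/\Delta)=e^{-o(n)}$. So her value is at least
$$e^{-o(n)}\prod_CM_{\theta_C}^{-1}\Delta^{|C|-k}q^{\sigma+(k-|C|)(|C|-1)/2-1}\geq e^{-o(n)}\prod_C\theta_C^{-k},$$
and \eqref{markov} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{packing}]
Fix a small $\eta>0$. A vertex is \emph{alive} if it lies in no seed selected in an earlier round. Let $d(v)$ be the current number of alive red neighbours of $v$. Rate a newborn seed $C$ if all its vertices are alive and have red degree at most $\Delta$. Let $d_C$ be the $\lceil\eta k\rceil$th smallest value of $d$ on $C$, and let $\theta_C$ be the least number $\eta(1+\eta)^i$, $i\geq0$, that is at least $qd_C/N+\eta$.

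This rule is admissible with $a=1$ and $\gamma=\eta/2$. Indeed, while $v$ has red degree at most $\Delta$, its alive red neighbourhood undergoes at most $2\Delta$ insertions and deletions. Split them into $O(k^5)$ periods with at most $\eta N/q$ changes each. For each period, put on the list of $v$ the uniform distribution on the union of these neighbourhoods over the period. At any time in the period, this union has size at most $d(v)+\eta N/q$. So $v\in C$ predicts $C$ at level $\theta_C$ provided that $d(v)\leq d_C$ and $v$ meets at most $k^{1/3}$ free edges of $C$. The second condition fails for only $o(k)$ vertices.

Take $F'$ from Lemma \ref{online}. The seed of a clique of $F$ is rated unless it contains a high degree vertex, so $|F'|=|F|-o(n/k)$. Since $\log\theta\leq\theta-1$, we get $\sum_C\theta_C\geq|F|-o(n/k)$, and hence
$$\sum_Cd_C\geq|F|N/q-O(\eta Nn/k).$$
Now add up $d(v)$ over all vertices of selected seeds, at the birth of their seed. The total is at least $(1-2\eta)k\sum_Cd_C$. It counts only red edges meeting $F$, each at most once, except that the at most $nk$ edges inside seeds may be counted twice. Taking $\eta$ small proves the theorem.
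\end{proof}

\section{The lower bound on small boards}\label{small}

In this section $L/2\leq n\leq\kappa L$ for a constant $\kappa$. Write $G$ for the red graph, and also for its adjacency matrix. For each play, fix a red factor $F$ in the final graph.

\begin{thm}\label{dense}
Fix $\kappa$ and $0<\varepsilon<1/10$. With probability at least $1/2$, some union $S$ of cliques of $F$ satisfies
$$|S|\geq(1-\varepsilon)L\qquad\text{and}\qquad e_G(S)\geq(1-\varepsilon)\frac{L|S|}{2q}.$$
\end{thm}

The first step is to place the cliques, approximately, in sets that have a short description.

\begin{lemma}\label{containers}
For every fixed $\xi>0$ there are a constant $J$ and vertex partitions $\mathcal P_t$ with at most $J$ classes, each determined by the first $t$ rounds and refining the previous one, such that whp the following holds. Every $C\in F$ has a set $U_C$, which is a union of classes of the partition at the birth of its seed, such that $\sum_{C\in F}|C\setminus U_C|\leq2\xi n$ and
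$$k\sum_{C\subset S}|U_C\cap S|\leq2qe_G(S)+2\xi n^2$$
for every union $S$ of cliques of $F$.
\end{lemma}

\begin{proof}
Let $\beta=\xi^2/2$. Choose a large constant $a$ and then a small constant $\delta$. At the \emph{checkpoints} $0,\delta n^2,2\delta n^2,\dots$, of which there are at most $1/\delta$, apply Szemer\'edi's regularity lemma \cite{AS} to the current red graph. It gives an equipartition into a bounded number of classes $Z_i$ such that
\begin{equation}\label{reg}
\sum_{i,j}\ \max_{X\subset Z_i,\,Y\subset Z_j}\Big|\sum_{u\in X,\,v\in Y}\big(G(u,v)-W(u,v)\big)\Big|\leq\delta^2n^2,
\end{equation}
where $W$ is the red density between distinct classes and is zero inside classes. Until the next checkpoint, \eqref{reg} remains true with $3\delta n^2$ on the right. Let $\mathcal P_t$ be the common refinement of the partitions up to time $t$.

For fixed disjoint $X$ and $Y$, the number of red edges between them minus $1/q$ times the number of offered ones is a martingale. By Azuma's inequality and a union bound, whp it stays below $n^{7/4}$ for all $X,Y$. So we may assume that $qW\leq1+o(1)$ always.

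Call a seed $C$ \emph{thin} if, at its birth, the average of $qW$ over $C\times C$ is at most $1-\beta$. We show that whp only $o(n/k)$ cliques of $F$ have thin seeds. Put $\psi=qe^{1-qW}$, so that $W\psi\leq1$, and define
$$\omega(x_1,\dots,x_a)=1+\prod_{i<j}G(x_i,x_j)\psi(x_i,x_j).$$
Replacing one factor $G\psi$ by $W\psi$ changes the sum of $\omega$ by $O_a(\delta)n^a$, by \eqref{reg}. Hence $\sum\omega\leq3n^a$. Let $\pi$ be the distribution proportional to $\omega$. Since $\omega$ lies between $1$ and a constant, all conditional probabilities $\pi(x_{i+1}\mid x_1,\dots,x_i)$ are of order $1/n$.

At the birth of a thin seed $C$, take a uniformly random tuple of distinct vertices $x_1,\dots,x_a\in C$. It spans a red clique with probability $1-o(1)$, so $\EE\log\omega\geq\binom a2(\log q+\beta)-o(1)$. Therefore
$$\sum_{i=0}^{a-1}\EE\log\big(nq^{-i}\pi(x_{i+1}\mid x_1,\dots,x_i)\big)\geq\beta\tbinom a2-2.$$
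As $a$ is large, some term is at least $1+\log(5qn/N)$. Call the least such $i$ the \emph{type} of $C$. The logarithms are bounded, so for a constant proportion of the $i$-tuples $A$ in $C$, the geometric mean of $\pi(\cdot\mid A)$ over $C\setminus A$ is at least $5q^{i+1}/N$.

Between checkpoints $\omega$ only increases. For each $A$, split every interval between checkpoints into $O(1)$ periods during which the total weight of the tuples extending $A$ at most doubles. Put the last value of $\pi(\cdot\mid A)$ in each period on the list of $A$. It is at least half of each earlier value in that period. Thus thin seeds of type $i\geq1$ are $\frac12$-cheap with respect to $i$-tuples. For type $0$ the same holds with respect to single vertices, if we give every vertex the list of the empty tuple. So for each $i$, the rule giving level $1/2$ to the thin seeds of type $i$ is admissible. Lemma \ref{online} shows that $o(n/k)$ cliques of $F$ have such seeds.

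For $C\in F$, use the function $W$ current at the birth of its seed to define
$$U_C=\Big\{w:\ \frac qk\sum_{v\in C}W(v,w)\geq1-\xi\Big\}.$$
If the seed is not thin, then $qW$ has average at least $1-\beta-o(1)$ over $C\times C$. Since $qW\leq1+o(1)$, this forces $|C\setminus U_C|\leq\xi k$, and the first inequality follows. Applying \eqref{reg} once for each checkpoint gives
$$(1-\xi)\frac kq\sum_{C\subset S}|U_C\cap S|\leq2e_G(S)+\delta n^2.$$
As $k\sum|U_C\cap S|\leq n^2$, the second inequality follows too.
\end{proof}

Fix $\xi$ small in terms of $\varepsilon$ and $\kappa$, and take $J$ from Lemma \ref{containers}. Let $\mathcal P$ be a vertex partition with at most $J$ classes. A partition $F'$ of a set $S$ into $k$-sets is \emph{$\mathcal P$-sparse} if $|S|\geq\xi n/2$ and either $|S|<(1-\varepsilon)L$, or there are unions $U_C$ of classes of $\mathcal P$ with
$$\sum_{C\in F'}|C\setminus U_C|\leq4\xi n,\qquad k\sum_{C\in F'}|U_C\cap S|\leq(1-\varepsilon)L|S|+2\xi n^2.$$
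The \emph{weight} of $F'$ is $q^{-|F'|(\binom k2-\sqrt k)}$.

\begin{claim}\label{weight}
For every $S$ and $\mathcal P$, the partitions of $S$ into $k$-sets have total weight at most $e^{O(n)}$, and the $\mathcal P$-sparse ones have total weight at most $e^{-cn}$, for a constant $c>0$.
\end{claim}

\begin{proof}
Let $s=|S|$. The inequality $x^j/j!\leq e^x$ with $x=q^{k/2}$ gives $(s/k)!\geq q^{s/2}e^{-o(n)}$. So if a collection of partitions gives at most $(\rho L/k)^s$ partitions with numbered parts, its weight is at most $\rho^se^{o(n)}$. We may always take $\rho=s/L$. This proves the first statement, and also the second when $s<(1-\varepsilon)L$.

For larger $s$, choose the sets $U_C$ in at most $2^{Js/k}=e^{o(n)}$ ways, and then the at most $4\xi n$ vertices lying outside the set of their own part. Each of these vertices has $s/k$ possible parts, and any other vertex $v$ can only join a part $C$ with $v\in U_C$. The numbers of options add up to at most $((1-\varepsilon)Ls+6\xi n^2)/k\leq(1-\varepsilon/2)Ls/k$. By the AM--GM inequality, the total weight is at most
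$$e^{o(n)}(1-\varepsilon/2)^s\sum_{j\leq4\xi n}\binom nj\leq e^{-cn}.\qedhere$$
\end{proof}

Let $R$ be a constant. Let $\mathcal R$ be a family of $k$-sets covering each vertex at most $R$ times, any two of which share at most $2k^{1/4}$ vertices, and let $D$ be the union of the cliques on them. Call a $k$-set $C$ \emph{fresh} if $e_D(C)\leq\sqrt k$, \emph{old} if it has at least $k-g$ vertices in one member of $\mathcal R$, and \emph{mixed} otherwise.

\begin{claim}\label{mixed}
The sum of $q^{e_D(C)-\binom k2}$ over all mixed sets $C$ is at most $q^{-gk/20}$.
\end{claim}

\begin{proof}
Let $k-j$ be the largest size of an intersection of $C$ with a member of $\mathcal R$. If $g<j\leq0.4k$, there are at most $Rn(kn)^j$ choices for $C$. Each of its $j$ other vertices has at most $2Rk^{1/4}$ neighbours in that member, so $\binom k2-e_D(C)\geq(0.6-o(1))jk$. These sets contribute at most $\sum_{j>g}q^{-jk/11}$.

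Now let $j>0.4k$. Because pairwise intersections are small, at most $2k^{0.1}$ members of $\mathcal R$ meet $C$ in $k^{0.9}$ or more vertices, and the sizes of these intersections add up to at most $k+o(k)$. The other members contribute $o(k^2)$ edges, so $e_D(C)\leq0.31k^2$. Let $r$ be the number of edges in a spanning forest of $D[C]$. Then $\sqrt k<e_D(C)\leq\binom{r+1}2$, so $r\geq k^{1/4}$. The geometric mean of the two upper bounds gives $e_D(C)\leq0.4rk$. There are at most $n^{k-r}(Rk^2)^r$ sets with a given $r$, and they contribute at most $q^{-rk/10+O(k\log k)}$. Summing over $r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Suppose the theorem fails. Then there is a $t$ such that, with probability at least $n^{-2}$, the play is \emph{typical} in the following sense: no $S$ as in the theorem exists, the conclusion of Lemma \ref{containers} holds, and exactly $\lceil\xi n/k\rceil$ cliques of $F$ are \emph{late}, meaning that their seeds are born after round $t$. In a typical play, every subpacking of $F$ covering at least $\xi n/2$ vertices is $\mathcal P_t$-sparse. To see this, replace $U_C$ by the empty set for the late cliques.

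Fix a constant $R>(2+\log J)/c$. Play $t$ rounds and continue in $R$ independent ways, obtaining factors $F_1,\dots,F_R$. By Jensen's inequality, all $R$ plays are typical with probability at least $n^{-2R}$. For fixed disjoint edge sets $E_1,\dots,E_R$, the probability that each $E_i$ is red in play $i$ is at most $q^{-\sum|E_i|}$. Indeed, a gambler can stake on $\bigcup E_i$ in the first $t$ rounds and then on $E_i$ in the $i$th continuation.

For $i=1,\dots,R$ in turn, classify the cliques of $F_i$ as fresh, old or mixed with respect to the family $\mathcal R_i$ of fresh cliques of $F_1,\dots,F_{i-1}$. By the definition of freshness, $\mathcal R_i$ meets the requirements of Claim \ref{mixed}. The probability that the fresh parts of $F_1,\dots,F_i$ take prescribed values is at most the product of their weights. Consider three events.

(a) \emph{Some $F_i$ has at least $y=\lceil n/k^{1.05}\rceil$ mixed cliques.} Sum over the earlier fresh parts and over $y$ disjoint mixed sets. By Claims \ref{weight} and \ref{mixed}, the probability is at most $e^{O(n)}q^{-ygk/20}\leq e^{-n}$.

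(b) \emph{Some $F_i$ has an old late clique.} Given the first $t$ rounds and the earlier continuations, there are $q^{O(gk)}$ old sets. By Claim \ref{seed}, a late clique has at least $\sigma-1$ free edges after round $t$. So the probability is at most $q^{O(gk)-\sigma}$.

(c) \emph{Event \textup{(a)} fails, and for some $\mathcal P$ all $R$ fresh parts are $\mathcal P$-sparse.} The set covered by the old and mixed cliques of $F_i$ then differs in $o(n)$ vertices from a union of members of $\mathcal R_i$. As $|\mathcal R_i|\leq Rn/k$, there are $e^{o(n)}$ possibilities for the vertex set of the fresh part, given $\mathcal R_i$. By Claim \ref{weight}, the probability is at most $J^ne^{-cRn+o(n)}\leq e^{-n}$.

If all plays are typical and (a) and (b) fail, then the late cliques ensure that each fresh part covers at least $\xi n/2$ vertices, so (c) holds. But the three probabilities add up to less than $n^{-2R}=q^{-O(k)}$, a contradiction.
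\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}(ii)]
Fix a small $\varepsilon>0$. If $n\geq L/\varepsilon$, Theorem \ref{packing} gives $T\geq(1-q\varepsilon)Nn/q$, which is $1-O(\varepsilon)$ times the claimed value. Otherwise take a play satisfying the conclusions of both Theorem \ref{packing} and Theorem \ref{dense}. Apply the former to the cliques outside $S$. Each round produces one red edge, so
$$T\geq(1-\varepsilon)\frac{L|S|}{2q}+\frac{L(n-|S|)}{eq}-\varepsilon Nn.$$
The right side increases with $|S|$, and $|S|\geq(1-\varepsilon)L$. So it is again at least $1-O(\varepsilon)$ times the claimed value.
\end{proof}

\section{Upper bound}\label{upper}

From now on Client plays arbitrarily. Put $p=(1-k^{-2})/q$, $\varepsilon=k^{-1/2}$ and $N_1=\lceil(1+\varepsilon)N\rceil$. Let $L_1$ be the least multiple of $k$ that is at least $(1+\varepsilon)L$. Waiter's basic tool is the following.

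\begin{lemma}\label{transfer}
Let $E$ be a set of at most $(kL)^2$ free edges, and let $\mathcal B$ be a family of subsets of $E$ closed under taking subsets. Suppose a $p$-random subset of $E$ lies in $\mathcal B$ with probability at most $e^{-k^{11}}$. Then Waiter, offering only edges of $E$, can ensure that the red part of $E$ is not in $\mathcal B$.
\end{lemma}

\begin{proof}
Let $\eta=k^{-2}/20$, $p'=(1-10\eta)/q$ and $\zeta=1/(2|E|)$. Let $\mathcal B'$ consist of the sets that can be brought into $\mathcal B$ by deleting at most $k^{10}$ edges. Thinning a $p'$-random set to a $p$-random one shows that the former lies in $\mathcal B'$ with probability at most $(2k^2)^{k^{10}}e^{-k^{11}}<1/2$.

In any position, let $x$ be the indicator vector of a $p'$-random set of free edges of $E$. Let $f(x)$ indicate that this set and the red edges of $E$ together form a member of $\mathcal B'$. We show that while more than $k^{10}$ edges are free, Waiter has an offer that increases $\EE f$ by at most $\zeta$. This suffices, since at the end $\EE f<1$ and at most $k^{10}$ edges are free.

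For a free edge $i$, put $I_i(x)=\zeta+f(x^{i\to0})-f(x^{i\to1})\in[\zeta,2]$. By the pigeonhole principle, there are a number $I$ and a set $S$ of $\Omega(k^7)$ free edges with $I\leq\EE I_i\leq(1+\eta)I$ for $i\in S$. The measure with density $I_i/\EE I_i$ has relative entropy $O(k)$ with respect to the law of $x$. Relative entropy with respect to a product measure is superadditive over disjoint sets of coordinates. So the marginal of this measure on a random $(q-1)$-subset of $S\setminus\{i\}$ has expected relative entropy $O(k^{-6})$.

Hence there is a $q$-set $A\subset S$ such that, for every $i\in A$, the corresponding marginal on $A\setminus\{i\}$ has relative entropy $O(k^{-6})$. Every value of $x_A$ has probability bounded away from zero, and $I_i$ does not depend on $x_i$. So Pinsker's inequality gives
$$\EE[I_i\mid x_A]=(1+O(k^{-3}))\EE I_i\in[(1-2\eta)I,(1+2\eta)I].$$
Thus $h(y)=\EE[f\mid x_A=y]-\zeta|y|$ decreases by an amount in this interval whenever a coordinate of $y$ is raised. For every $y$ with exactly one coordinate equal to $1$,
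$$h(y)\leq h(0)-(1-2\eta)I\leq h(0)-qp'(1+2\eta)I\leq\EE h(x_A)\leq\EE f.$$
So Waiter offers $A$.
\end{proof}

We use two standard inequalities \cite{AS}. By Janson's inequality, if $X$ counts the members of a family of $k$-sets that are cliques in $G(n,p)$, then $\PP(X=0)\leq\exp(-(\EE X)^2/(2\Sigma))$. Here $\Sigma$ is the expected number of ordered pairs of such cliques, possibly equal, that share an edge. Talagrand's inequality concerns events $\mathcal A,\mathcal B$ in a product space. Suppose that for each $x\in\mathcal A$ there are weights $\alpha_i\geq0$ with $\sum\alpha_i^2\leq v$, such that $\sum_{i:x_i\neq y_i}\alpha_i\geq d$ for all $y\in\mathcal B$. Then
\begin{equation}\label{tal}
\PP(\mathcal A)\PP(\mathcal B)\leq e^{-d^2/(4v)}.
\end{equation}

Let $M=k^{15}$ and $t_0=\lfloor L/k^{24}\rfloor$. A \emph{flower} consists of a $k$-clique, its \emph{centre}, and for each vertex $y$ of the centre $M$ cliques of size $k-1$ in the neighbourhood of $y$, called the \emph{petals} of $y$. The centre and all petals are disjoint, so a flower has at most $k^2M$ vertices. If the order of a graph $H$ is divisible by $k$, let $\df(H)$ be $|V(H)|/k$ minus the size of a largest packing. A graph $G$ is \emph{rich} if
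\begin{enumerate}
\item[(R1)] every set of $N_1$ vertices contains a $k$-clique;
\item[(R2)] every set of at least $1.5N$ vertices contains a flower;
\item[(R3)] $\df(G[U])\leq t_0$ whenever $k$ divides $|U|$ and $(1+\varepsilon/2)L\leq|U|\leq L_1$.
\end{enumerate}
Richness is preserved by adding edges and by taking induced subgraphs.

\begin{lemma}\label{rich}
For $n\leq kL$, the graph $G=G(n,p)$ is rich with probability at least $1-e^{-L}$.
\end{lemma}

\begin{proof}
Write $(k)_j=k!/(k-j)!$ and $u_j=\binom kj(k)_j(e/L)^jp^{-\binom j2}$. We have $p^{-\binom j2}\leq2q^{\binom j2}$ and $(k)_j(e/k)^j\leq\min(e^j,k^{k-j+1})$. So $u_j\leq2k^{2i}q^{-i(k+1-i)/2}$ with $i=\min(j,k+1-j)$, and in particular
\begin{equation}\label{uj}
u_j\leq2k^4q^{1-k}\quad(2\leq j<k),\qquad u_k\leq2k^2q^{-k/2}.
\end{equation}

Let $N_1\leq|S|\leq2N$. The expected number of $k$-cliques in $S$ is $\mu\geq q^{k/2}e^{\sqrt k/2}$. The expected number of ordered pairs of them sharing an edge is at most $\mu+\mu^2\sum_{j=2}^{k-1}u_j$. By Janson's inequality, a fixed family of at least half the $k$-subsets of $S$ contains no clique with probability at most $\exp(-Le^{\sqrt k/3})$. A union bound gives (R1).

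For (R2), let $|S|=\lceil1.5N\rceil$. Let $A$ be the set of $v\in S$ whose neighbourhood in $S$ does not contain $k^2M$ disjoint $(k-1)$-cliques. Each $v\in A$ has a set $H_v\not\ni v$ of at most $k^3M$ vertices meeting every $k$-clique in $S$ through $v$. If $|A|\geq N/10$, then at least half the $k$-subsets of $S$ meet $A$ and contain no pair $vw$ with $v\in A$ and $w\in H_v$. None of these sets is a clique. There are only $\exp(Lk^{O(1)})$ choices of $S$, $A$ and $(H_v)$, so a union bound excludes this case. Thus $S\setminus A$ contains a $k$-clique by (R1), and we can attach petals to it greedily.

For (R3), fix $U$, and let $s=|U|$ and $h=s/k$. For partitions $F,F'$ of $U$ into $k$-sets, let $r(F,F')$ be the number of pairs of parts sharing at least two vertices. Let $Z$ count the factors of $G[U]$, and let $Z'$ be the sum of $2^{r(F,F')}$ over ordered pairs of them.

Given disjoint sets $B$ of total size $u$, the probability that each lies inside a part of a uniformly random $F'$ is at most $\prod_B(h(k)_{|B|})/(s)_u$, and $(s)_u\geq(s/e)^u$. Sum over the possible families of intersections of size at least two with the parts of a fixed $F$. By \eqref{uj},
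$$\frac{\EE Z'}{(\EE Z)^2}\leq\exp\Big(2h^2\sum_{j=2}^k(L/s)^ju_j\Big)\leq e^\Gamma,\qquad\text{where }\Gamma=Le^{-\sqrt k/3}.$$
By the Paley--Zygmund and Markov inequalities, the event $\mathcal A$ that $Z\geq\EE Z/2$ and $Z'\leq8e^{2\Gamma}(\EE Z)^2$ has probability at least $e^{-\Gamma}/8$.

For a graph in $\mathcal A$, let $\alpha_i$ be the proportion of its factors using the edge $i$. By Jensen's inequality, the mean of $r$ over pairs of its factors is at most $\log_2(32e^{2\Gamma})\leq4\Gamma$. So $\sum\alpha_i^2\leq2k^2\Gamma$. A graph on $U$ with $\df>t_0$ misses more than $t_0$ edges of each of these factors. Hence \eqref{tal} gives
$$\PP(\df(G[U])>t_0)\leq8\exp\Big(\Gamma-\frac{t_0^2}{8k^2\Gamma}\Big)\leq\exp(-Le^{\sqrt k/4}).$$
A union bound over $U$ completes the proof.
\end{proof}

The next lemma turns an almost complete packing into a factor. It uses no randomness inside a set $P$, on which Waiter will already have played.

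\begin{lemma}\label{exchange}
Let $|V|=L_1$ and $P\subset V$ with $|P|\leq1.1N$. Let $G$ be a graph on $V$ in which $G[P]$ is fixed arbitrarily and the other pairs are present independently with probability $p$. The probability that $G$ is rich but has no $K_k$-factor is at most $e^{-k^{12}}$.
\end{lemma}

\begin{proof}
All sets $U\subset V$ below have size divisible by $k$. Let $\Pi(t)$ be the statement that $\df(G[U])\leq t$ whenever $|V\setminus U|\leq k^8t$. Richness implies $\Pi(t_0)$, and we want $\Pi(0)$.

We first exclude an unlikely event. Fix $1\leq t\leq t_0$, a set $U$ with $|V\setminus U|\leq k^8t$, and disjoint $kt$-sets $X,Y\subset U$. Put $U_0=U\setminus(X\cup Y)$. For a $0$-$1$ matrix $\omega$ with $kt$ rows and with columns indexed by $U_0\setminus P$, let $G_\omega$ be $G[U_0]$ together with $kt$ new vertices whose neighbourhoods are the rows of $\omega$. Call $\omega$ \emph{bad} if $\df(G_\omega)>t/2$. Call it \emph{robust} if there is a set of at most $k^2tM$ entries, in more than $tM/4$ of which every bad matrix differs from $\omega$.

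Let $\omega_X$ and $\omega_Y$ record the edges from $X$ and from $Y$ to $U_0\setminus P$. Given $G[U_0]$, they are independent and have the same product distribution. By \eqref{tal}, the probability that $\omega_Y$ is robust and $\omega_X$ is bad is at most $\exp(-tM/(64k^2))$. There are $e^{O(k^9t)}$ choices of $U,X,Y$. So, except with probability $e^{-k^{12}}$, this happens for no choice of $t,U,X,Y$. Assuming this and richness, we show that $\Pi(t)$ implies $\Pi(\lfloor t/2\rfloor)$, which proves the lemma.

Let $|V\setminus U|\leq k^8t/2$. Since $|V\setminus P|\geq1.6N$, (R2) gives $k^5t$ disjoint flowers in $U\setminus P$. Choose a petal $B_y$ for each vertex $y$ of their centres. The cliques $B_y\cup\{y\}$ cover $k^7t$ vertices, so by $\Pi(t)$ they extend to a factor of $G[U\setminus X]$ for some $kt$-set $X$. One set $X$ serves a proportion at least $L_1^{-kt}$ of all the choices. Fix it, and let $(B_y)$ be uniformly random among the choices it serves.

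The relative entropies of the $B_y$ with respect to the uniform distributions on their $M$ petals add up to at most $kt\log L_1=O(k^2t)$. So there are $t$ centres, with union $Y$, over which they add up to $O(t/k^3)$. By the Pinsker and Cauchy--Schwarz inequalities, the total variation distances of the $B_y$, $y\in Y$, from uniform add up to $O(t/k)\leq t/4$.

Consider the at most $k^2tM$ entries of $\omega_Y$ corresponding to edges between a vertex of $Y$ and its petals. Let $\omega$ differ from $\omega_Y$ in at most $tM/4$ of them. Then at most $tM/4$ petals lose an edge to their vertex, so the expected number of $y\in Y$ for which $B_y$ does so is at most $t/4+t/4$. For some choice, therefore, all but at most $t/2$ cliques of the corresponding factor of $G[U\setminus X]$ survive in $G_\omega$. Thus $\omega$ is not bad, and $\omega_Y$ is robust.

It follows that $\omega_X$ is not bad, so $\df(G[U\setminus Y])\leq t/2$. Since $Y$ is a union of $t$ disjoint cliques, $\df(G[U])\leq t/2$.
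\end{proof}

We can now give Waiter's strategy, first for $L_1\leq n\leq kL$. She maintains a red packing $F$ and a \emph{pool} $P$ of vertices not covered by $F$. Both are initially empty.

\medskip
\textbf{Stage I.} While more than $L_1$ vertices are uncovered, Waiter performs the following step. She adds unused vertices to $P$ until $|P|=N_1+\lfloor N/k\rfloor$, and plays on the pairs in $P$ that meet the new vertices. She then moves red $k$-cliques from $P$ to $F$ until $|P|<N_1$ or exactly $L_1$ vertices are uncovered. There are $O(k^2)$ steps.

To specify her play, let $\Phi$ be the probability that $G(n,p)$ is not rich, conditioned on agreeing with the red graph on all pairs of the steps played so far. Initially $\Phi\leq e^{-L}$ by Lemma \ref{rich}. The outcomes of a step that multiply $\Phi$ by more than $e^{k^{11}}$ form a family closed under taking subsets, and by Markov's inequality it has probability at most $e^{-k^{11}}$. Waiter avoids it by Lemma \ref{transfer}. Hence $\Phi\leq e^{-L/2}$ throughout. In particular $\Phi<1$, so (R1) guarantees that the cliques she needs are present.

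\medskip
\textbf{Stage II.} Let $V$ be the set of the $L_1$ uncovered vertices. All pairs in $V$ that are not inside $P$ are free and belong to no earlier step. If each became red independently with probability $p$, then by Lemma \ref{exchange} the red graph on $V$ would lack a factor with probability at most $\Phi+e^{-k^{12}}\leq e^{-k^{11}}$. By Lemma \ref{transfer}, Waiter forces a red factor on $V$ and wins.

\medskip
Every offered edge outside $V$ can be charged to an end that leaves the pool first. The other end is in the pool at that time, so each vertex is charged at most $(1+o(1))N$ edges. The number of rounds is therefore at most
$$\frac1q\Big(\binom{L_1}2+(1+o(1))N(n-L_1)\Big)=(1+o(1))\frac Lq\Big(\frac L2+\frac{n-L}e\Big).$$

If $n>kL$, Waiter splits the vertices into blocks whose sizes are multiples of $k$ between $kL/3$ and $kL$, and treats them separately. This takes $(1+o(1))Nn/q$ rounds, as required. Finally, if Waiter wins for some $n<L_1$, then $n=(1+o(1))L$ by Claim \ref{client}, and the trivial bound $\binom n2/q$ suffices. This completes the proof of Theorem \ref{main}.

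\section{Conclusion}\label{conc}

The lower bounds use only a uniformly random Client, so no other strategy of his can do asymptotically better. Both halves of our proof need $k\to\infty$ with $b$ fixed. We have not determined $\lim_{n\to\infty}\tau_{WC}(\Ff,1)/n$ for any particular $k\geq4$, and we do not know whether Theorem \ref{main} holds uniformly in $b$.

It would also be interesting to narrow the window in Theorem \ref{main}(i). How far is the least board on which Waiter wins from the point where the expected number of $K_k$-factors in $G(n,1/q)$ passes $1$?

\end{document}
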